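\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\SAP}{\mathcal{SAP}}
\newcommand{\WAP}{\mathcal{WAP}}
\newcommand{\Pf}{\noindent{\bf Proof:} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Supports of the Eberlein Components]{On Weakly Almost Periodic Measures Supported Inside Sets of Finite Local Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a weakly almost periodic measure on a compactly generated locally compact Abelian group, supported inside a set $A$ of finite local complexity. We prove that either the strongly almost periodic component $\mu_S$ vanishes, or $A$ is a Meyer set. For every such $A$ we then determine the smallest set which carries all the measures $\mu_S$. We also characterize the closed sets which, together with all their compact thickenings, are preserved by the decomposition $\mu=\mu_S+\mu_0$. These include model sets with compact window, repetitive sets, and almost every stationary random set. As an application, a single Bragg peak forces a translation bounded Fourier transformable measure with support of finite local complexity to have Meyer set support.
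\end{abstract}

\maketitle

\section{Introduction}

The diffraction of a quasicrystal is modelled by the Fourier transform $\widehat\gamma$ of a positive definite measure $\gamma$ on a locally compact Abelian group $G$. Long range order shows in the atoms of $\widehat\gamma$, the Bragg peaks. These can be separated from the continuous spectrum without leaving $G$. Every weakly almost periodic measure $\mu$ has a unique {\bf Eberlein decomposition}
$$\mu=\mu_S+\mu_0$$
into a strongly almost periodic and a null weakly almost periodic measure, and one has $\widehat{\gamma_S}=\widehat\gamma_{pp}$ and $\widehat{\gamma_0}=\widehat\gamma_c$ \cite{ARMA}, \cite{MoSt}.

The two components need not live where $\mu$ does. For instance, $\mu=\delta_\Z-\delta_0$ has $\mu_S=\delta_\Z$. For a closed set $A\subset G$, let $\WAP(A)$ be the space of weakly almost periodic measures supported inside $A$, and put
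$$A^\sharp:=\bigcup_{\mu\in\WAP(A)}\supp(\mu_S)\,.$$
We call $A$ {\bf stable} if $A^\sharp\subset A$, that is, if $\supp(\mu_S),\supp(\mu_0)\subset A$ for all $\mu\in\WAP(A)$.

Strungaru proved that every model set $\Lambda(W)$ with compact window $W$ is stable (\cite{S1}, Theorem 4.6). He later showed that in this case $\mu_S$ is the comb $\omega_h$ defined by a compactly supported continuous function $h$ on an internal group \cite{S2}. For Fourier transformable measures supported inside $\Lambda(W)$, he extended the support theorem to the absolutely and singular continuous spectra \cite{S3}, and to further decompositions \cite{S4}. Lenz and Strungaru \cite{LS} showed that $\mu_S$ is always a limit of translates of $\mu$. This gives another approach to Meyer sets. It also shows that if $\supp(\mu)$ has finite local complexity (FLC), then so does $\supp(\mu_S)$.

The methods of \cite{S1}--\cite{S4} need a covering model set from the start. The method of \cite{LS} does not, but a limit of translates of an FLC set may have points arbitrarily close to those of the set itself, so it does not even make $\supp(\mu_0)$ uniformly discrete. We show that under FLC the covering model set need not be assumed: it exists whenever $\mu_S\neq0$. We also find $A^\sharp$ exactly. Call a set {\bf negligible} if some null weakly almost periodic function has modulus at least $1$ on it. Our main result is:

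\medskip
\noindent{\bf Theorem \ref{main}} {\it Let $G$ be compactly generated and let $A\subset G$ have FLC.
\begin{itemize}
\item[i)] If $\mu\in\WAP(A)$ and $\mu_S\ne0$, then $A$ is a Meyer set. More precisely, $A$ is relatively dense, and in some cut and project scheme $A\subset\Lambda(W)$ and $\mu_S=\omega_h$, with $W$ compact and $h$ continuous and supported inside $W$.
\item[ii)] $A^\sharp$ is the union of all model sets $\Lambda(U)$, in all cut and project schemes, such that $U$ is open and $\Lambda(U)\setminus A$ is negligible.
\item[iii)] $A$ is stable if and only if it contains all these model sets.
\item[iv)] $A\cup A^\sharp$ has FLC and is contained in $A+A-A$.
\end{itemize}}
\medskip

The heart of the proof is the study of the displacements between large atoms of $\mu$ and nearby large atoms of $\mu_S$. Weak compactness forces the closure of the set of displacements to be countable. FLC connects this set by finitely many kinds of steps. A recurrence argument then shows that it is finite.

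Our second result needs no discreteness at all.

\medskip
\noindent{\bf Theorem \ref{holes}} {\it For a closed set $A\subset G$ the following are equivalent:
\begin{itemize}
\item[i)] $A+K$ is stable for every compact set $K$.
\item[ii)] For every compact set $K$ disjoint from $A$, the set $\{t\mid A\cap(t+K)=\emptyset\}$ is not negligible.
\end{itemize}}
\medskip

This contains the theorem of \cite{S1}, and extends it to all repetitive sets and to almost every realization of any stationary random closed set. For the stability of a single set without FLC we obtain only this sufficient condition. Some non-elementary notion such as negligibility cannot be avoided in an exact criterion: we prove that the stable subsets of $\Z$ do not form a Borel family.

Sections \ref{MS} and \ref{AP} collect what we need about model sets and almost periodic measures. Theorem \ref{holes} is proved in Section \ref{SS} and Theorem \ref{main} in Section \ref{FLC}. Section \ref{EX} shows that none of the hypotheses of Theorem \ref{main} can be dropped, and contains the result about $\Z$. Section \ref{APPL} gives applications to Fourier transforms and to Delone sets.

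\section{Model Sets}\label{MS}

Throughout, $G$ is a $\sigma$-compact locally compact Abelian group with Haar measure $\theta_G$. We write $K^{(n)}$ for the $n$-fold sum $K+\dots+K$.

A set $A\subset G$ is {\bf relatively dense} if $A+K=G$ for some compact $K$, and {\bf locally finite} if it meets each compact set in a finite set. It is {\bf $V$-discrete}, for an open neighbourhood $V$ of $0$, if $(A-A)\cap V\subset\{0\}$, and {\bf uniformly discrete} if this holds for some $V$. A {\bf Delone set} is a uniformly discrete, relatively dense set. We say that $A$ has {\bf FLC} if $A-A$ is locally finite. Such a set is uniformly discrete, closed and countable. We do not require it to be relatively dense.

\begin{defi}[\cite{Meyer}] A {\bf cut and project scheme} $(G\times H,\widetilde L)$ is given by a locally compact Abelian group $H$ and a lattice $\widetilde L=\{(x,x^*)\mid x\in L\}$ in $G\times H$, where $L$ is a subgroup of $G$ and $x\mapsto x^*$ is a homomorphism from $L$ onto a dense subgroup of $H$. For $W\subset H$ and $h\in C_C(H)$ we put
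$$\Lambda(W):=\{x\in L\mid x^*\in W\}\,,\qquad \omega_h:=\sum_{x\in L}h(x^*)\delta_x\,.$$
If $W$ is precompact with non-empty interior, $\Lambda(W)$ is a {\bf model set}. A {\bf Meyer set} is a relatively dense subset of a model set.
\end{defi}

\begin{lemma}[\cite{S1}, Lemma 2.3; \cite{LR}, Theorem 3.1]\label{ms}
The set $\Lambda(W)$ is relatively dense if $W$ has non-empty interior, and uniformly discrete if $W$ is precompact. For $h\in C_C(H)$, the measure $\omega_h$ is strongly almost periodic.
\end{lemma}

Since $\Lambda(W)-\Lambda(W)\subset\Lambda(W-W)$, a model set has a uniformly discrete difference set, and hence FLC.

\section{Almost Periodic Measures}\label{AP}

Let $C_U(G)$ be the Banach space of bounded uniformly continuous functions, and let $T^tf=f(\cdot-t)$ and $T^t\mu=\delta_t*\mu$. By $AP(G)$ and $WAP(G)$ we denote the spaces of those $f\in C_U(G)$ whose translates form a relatively compact set in the norm and in the weak topology, respectively. We fix a van Hove sequence $(Q_n)$. For $f\in WAP(G)$ the mean
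\begin{equation}\label{mean}
M(f)=\lim_n\frac1{\theta_G(Q_n)}\int_{x+Q_n}f\,d\theta_G
\end{equation}
exists uniformly in $x$ and is independent of $x$ \cite{EBE}. The space $WAP_0(G)$ consists of the $f\in WAP(G)$ with $M(|f|)=0$.

A translation bounded measure $\mu$ belongs to $\SAP(G)$, $\WAP(G)$ or $\WAP_0(G)$ if, for all $\psi\in C_C(G)$, the function $\mu*\psi$ belongs to $AP(G)$, $WAP(G)$ or $WAP_0(G)$, respectively.

\begin{theorem}[\cite{EBE}, \cite{ARMA}, \cite{MoSt}]
$WAP(G)$ is a closed subalgebra of $C_U(G)$, invariant under translations, reflection and $f\mapsto|f|$. It contains $C_0(G)$ and all continuous positive definite functions. Moreover,
$$WAP(G)=AP(G)\oplus WAP_0(G)\,,\qquad \WAP(G)=\SAP(G)\oplus\WAP_0(G)\,.$$
\end{theorem}

Thus $WAP_0(G)$ is a closed ideal of $WAP(G)$. The projection $f\mapsto f_S$ onto $AP(G)$ is bounded and commutes with translations, and $(\mu*\psi)_S=\mu_S*\psi$.

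\begin{defi} A set $N\subset G$ is {\bf negligible} if there is $\phi\in WAP_0(G)$ with $|\phi|\ge1$ on $N$.
\end{defi}

Replacing $\phi$ by $\min(1,|\phi|)$, we can arrange $\phi=1$ on $N$. Subsets, translates and finite unions of negligible sets are negligible.

\begin{lemma}\label{neg} If $N$ is relatively dense, or is measurable with positive upper density along $(Q_n)$, then $N$ is not negligible.
\end{lemma}
\Pf Let $\phi\in WAP(G)$ satisfy $|\phi|\geq1$ on $N$. In the second case $M(|\phi|)>0$ is clear. In the first, uniform continuity gives $|\phi|\ge\frac12$ on $N+V$ for some neighbourhood $V$ of $0$. Finitely many translates of $N+V$ cover $G$, so again $M(|\phi|)>0$. \qed

\begin{lemma}\label{prod} If $\phi\in WAP_0(G)$ and $\omega\in\WAP(G)$, then $\phi\,\omega\in\WAP_0(G)$.
\end{lemma}
\Pf Let $\psi\in C_C(G)$ and $\epsilon>0$. By a partition of unity, write $\psi$ as a finite sum $\sum_j\psi_j$ with $\sum_j|\psi_j|=|\psi|$, such that for suitable points $z_j$ we have $\|T^z\phi-T^{z_j}\phi\|_\infty\le\epsilon$ for all $z\in\supp(\psi_j)$. Then
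$$\Big\|(\phi\,\omega)*\psi-\sum_j(T^{z_j}\phi)\cdot(\omega*\psi_j)\Big\|_\infty\le\epsilon\,\big\||\omega|*|\psi|\big\|_\infty\,.$$
The claim follows because $WAP_0(G)$ is a closed ideal. \qed

\medskip
The {\bf hull} $\X(\mu)$ of a translation bounded measure is the vague closure of its set of translates. It is a compact set of translation bounded measures. The next lemma is due to Lenz and Strungaru \cite{LS}, and we include a short proof.

\begin{lemma}\label{hull} Let $\mu\in\WAP(G)$.
\begin{itemize}
\item[i)] If $T^{t_\alpha}\mu\to\nu$ vaguely, then $(T^{t_\alpha}\mu)*\psi\to\nu*\psi$ weakly for all $\psi\in C_C(G)$, we have $\nu\in\WAP(G)$, and $T^{t_\alpha}\mu_S\to\nu_S$ vaguely.
\item[ii)] $\mu_S\in\X(\mu)$.
\end{itemize}
\end{lemma}
\Pf {\bf i):} The functions $(T^{t_\alpha}\mu)*\psi$ converge pointwise and stay in a weakly compact set, so they converge weakly. Closed subspaces are weakly closed and bounded operators are weakly continuous. Hence $\nu*\psi\in WAP(G)$ and $(T^{t_\alpha}\mu_S)*\psi\to\nu_S*\psi$ weakly. Now evaluate at $0$.

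\noindent{\bf ii):} Let $\psi_1,\dots,\psi_n\in C_C(G)$ and $\epsilon>0$. The set of $t$ with $\sum_i|(T^t\mu_S-\mu_S)(\psi_i)|<\epsilon$ is relatively dense, while the set of $t$ with $\sum_i|(T^t\mu_0)(\psi_i)|\ge\epsilon$ is negligible. By Lemma \ref{neg}, some $t$ satisfies $\sum_i|(T^t\mu-\mu_S)(\psi_i)|<2\epsilon$. \qed

\medskip
Finally, we need to follow atoms through vague limits. Put $\|\rho\|_{\sup}:=\sup_x|\rho(\{x\})|$.

\begin{lemma}\label{atoms} Let $\rho_\alpha\to\rho$ vaguely, where all $\rho_\alpha$ have $V$-discrete support.
\begin{itemize}
\item[i)] Each $x\in\supp(\rho)$ is a limit of points $x_\alpha\in\supp(\rho_\alpha)$, and $\supp(\rho)$ is $V$-discrete.
\item[ii)] If $x_\alpha\in\supp(\rho_\alpha)$ and $x_\alpha\to x$, then $\rho_\alpha(\{x_\alpha\})\to\rho(\{x\})$.
\end{itemize}
In particular, $\|\nu_S\|_{\sup}\le\|\nu\|_{\sup}$ for every $\nu\in\WAP(G)$ with uniformly discrete support.
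\end{lemma}
\Pf Let $O$ be an open neighbourhood of $0$ with $O-O\subset V$. Then $x+O$ contains at most one point of $\supp(\rho_\alpha)$. If $x\in\supp(\rho)$, every neighbourhood of $x$ eventually meets $\supp(\rho_\alpha)$, which gives the points $x_\alpha$. As $G\setminus V$ is closed, i) follows.

For ii), choose $\psi\in C_C(G)$ supported inside $x+O$, equal to $1$ near $x$, and vanishing on $\supp(\rho)\setminus\{x\}$. Then $\rho(\psi)=\rho(\{x\})$, and eventually $\rho_\alpha(\psi)=\rho_\alpha(\{x_\alpha\})$. The last claim follows from i), ii) and $\nu_S\in\X(\nu)$. \qed

\section{Stable sets}\label{SS}

For $A$ closed and $K$ compact, consider the open set
$$R(A,K):=\{t\in G\mid A\cap(t+K)=\emptyset\}=G\setminus(A-K)$$
of positions at which $A$ has a hole of shape $K$. We show that $A$ is stable if all its holes recur often enough. The proof uses a compact semigroup, in the manner familiar from the study of recurrence through idempotents; compare \cite{BD}.

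\begin{theorem}\label{holes} For a closed set $A\subset G$ the following are equivalent:
\begin{itemize}
\item[i)] $A+K$ is stable for every compact set $K$.
\item[ii)] For every compact set $K$ disjoint from $A$, the set $R(A,K)$ is not negligible.
\end{itemize}
\end{theorem}
\Pf {\bf i) $\Rightarrow$ ii):} Suppose that $K\cap A=\emptyset$ and that $\phi\in WAP_0(G)$ equals $1$ on $R(A,K)$. Then $\mu=(1-\phi)\theta_G$ is supported inside the closed set $A-K$. By Lemma \ref{prod}, $\mu$ is weakly almost periodic and $\mu_S=\theta_G$. Since $0\notin A-K$, the set $A-K$ is not stable.

\noindent{\bf ii) $\Rightarrow$ i):} Since $R(A+K',K)=R(A,K-K')$, condition ii) passes from $A$ to $A+K'$. So it is enough to prove that $A$ is stable.

Let $G_b$ be the Bohr compactification of $G$. For $\nu\in\SAP(G)$, the map $t\mapsto T^t\nu$ extends to a vaguely continuous map $z\mapsto T^z\nu$ from $G_b$ to $\X(\nu)$. If $f\in C(G_b)$ extends $\nu*\psi$, then $(T^z\nu)*\psi=f(\cdot-z)$ on $G$. Hence $T^z\nu\in\SAP(G)$ and $T^{z'}T^z\nu=T^{z+z'}\nu$. Define
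$$Z:=\{z\in G_b\mid \supp(T^z\mu_S)\subset A\text{ for all }\mu\in\WAP(A)\}\,.$$
This set is closed. If $z,z'\in Z$ and $\mu\in\WAP(A)$, then $T^z\mu_S$ lies in $\WAP(A)$ and is its own strongly almost periodic component, so $T^{z'}T^z\mu_S$ is supported inside $A$. Thus $Z+Z\subset Z$.

We claim that $Z\ne\emptyset$. Take $\epsilon>0$, measures $\mu_1,\dots,\mu_n\in\WAP(A)$, and $\psi_1,\dots,\psi_n\in C_C(G)$ such that $K=\bigcup_i\supp(\psi_i)$ is disjoint from $A$. The function
$$t\mapsto\sum_i\big|(T^{-t}(\mu_i)_0)(\psi_i)\big|$$
lies in $WAP_0(G)$. By ii), it is less than $\epsilon$ at some $t\in R(A,K)$. For this $t$ we have $(T^{-t}\mu_i)(\psi_i)=0$, and hence $|(T^{-t}(\mu_i)_S)(\psi_i)|\le\epsilon$ for all $i$. So the closed sets
$$\{z\in G_b\mid |(T^z\mu_S)(\psi)|\le\epsilon\}\,,\qquad \mu\in\WAP(A),\ \ \supp(\psi)\cap A=\emptyset,\ \ \epsilon>0\,,$$
have the finite intersection property. Their intersection is $Z$, which proves the claim.

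Pick $z\in Z$. As $G_b$ is a compact group, $0$ is a cluster point of $(nz)_{n\ge1}$. Therefore $0\in Z$, which says that $A$ is stable. \qed

\medskip
We give the closed subsets of $G$ the Fell topology, in which $\{A'\mid A'\cap K=\emptyset\}$ is open for each compact $K$. We call $A$ {\bf repetitive} if, for each neighbourhood of $A$, the set of $t$ for which $A-t$ lies in that neighbourhood is relatively dense. This covers the usual notions for Delone sets, with or without FLC.

\begin{cor}\label{stable} The following sets are stable:
\begin{itemize}
\item[i)] $\Lambda(W)$, for every compact $W$;
\item[ii)] every repetitive closed set;
\item[iii)] for second countable $G$, almost every closed set, with respect to any translation invariant Borel probability measure on the closed subsets of $G$.
\end{itemize}
\end{cor}
\Pf We check condition ii) of Theorem \ref{holes} by means of Lemma \ref{neg}.

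\noindent{\bf i):} If $K\cap\Lambda(W)=\emptyset$, the compact set $K\times W$ misses $\widetilde L$. So does $K\times(W-U)$ for some neighbourhood $U$ of $0$ in $H$. Then $R(\Lambda(W),K)$ contains the relatively dense set $\Lambda(U)$.

\noindent{\bf ii):} If $K\cap A=\emptyset$, then $R(A,K)$ is relatively dense by definition.

\noindent{\bf iii):} Fix a countable base of precompact open sets, and let $\mathcal K$ be the family of finite unions of their closures. A compact set disjoint from a closed set $A$ lies in a member of $\mathcal K$ which is disjoint from $A$. So it suffices to treat each $K\in\mathcal K$ separately. Let $\Omega=\{A\mid A\cap K=\emptyset\}$. By the mean ergodic theorem, $\theta_G(R(A,K)\cap Q_n)/\theta_G(Q_n)$ converges in $L^2$, hence almost surely along a subsequence, to the conditional probability of $\Omega$ given the invariant sets. This limit is positive almost surely on $\Omega$. \qed

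\begin{remark} Part i) is the theorem of \cite{S1}. In iii) the exceptional null set does not depend on $\mu$, so the measure may be chosen after the random set is known.
\end{remark}

\section{Supports of finite local complexity}\label{FLC}

Until Theorem \ref{main} we assume that $G$ is compactly generated, that $A$ has FLC, and that $\mu\in\WAP(A)$ has $\mu_S\ne0$. We put $\Delta:=A-A$ and $\Gamma:=\supp(\mu_S)$.

\begin{lemma}\label{big} There are $c>0$ and a compact symmetric neighbourhood $K$ of $0$ which generates $G$, such that every $\nu\in\X(\mu)$ satisfies
$$\supp(\nu)-\supp(\nu)\subset\Delta\quad\text{and}\quad B(\nu)+K=G\,,$$
where $B(\nu):=\{x\mid|\nu(\{x\})|\ge c\}$.
\end{lemma}
\Pf Since $\mu\notin\WAP_0(G)$, there is $\psi\in C_C(G)$ with $a:=M(|\mu*\psi|)>0$. By (\ref{mean}) there is an $n$ such that each translate of $Q_n$ contains a point $t$ with $|\mu*\psi(t)|\ge a/2$. The number of points of $A$ in $t-\supp(\psi)$ is bounded by some $m$ independent of $t$. So one of them carries a weight of modulus at least $c:=a/(2m\|\psi\|_\infty)$. Thus $B(\mu)$ is relatively dense, and we can choose $K$ as required for $\mu$, and hence for its translates. Both properties pass to vague limits by Lemma \ref{atoms}, because $\Delta$ is closed and $K$ is compact. \qed

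\medskip
We fix $c$ and $K$, and let $D:=\Delta\cap K^{(4)}$, a finite set containing $0$. We also fix a symmetric open neighbourhood $V\subset K$ of $0$ with
$$(D-D)\cap V=\{0\}\,,$$
and $\varphi\in C_C(G)$ with $\supp(\varphi)\subset V$ and $\varphi(0)=1$. Every $\nu\in\X(\mu)$ has $V$-discrete support, so $\nu*\varphi(x)=\nu(\{x\})$ for $x\in\supp(\nu)$.

The next lemma says that two uniformly close elements of the hull which share one large atom are aligned everywhere. A propagation argument of this kind is used for Bohr almost periodic point sets in \cite{FAV}, \cite{KL}.

\begin{lemma}\label{lock} Let $\nu,\nu'\in\X(\mu)$ satisfy $\|(\nu-\nu')*\varphi\|_\infty<c$ and $B(\nu)\cap\supp(\nu')\ne\emptyset$. Then
$$\|\nu_S-\nu'_S\|_{\sup}\le\|\nu-\nu'\|_{\sup}\le\|(\nu-\nu')*\varphi\|_\infty\,.$$
\end{lemma}
\Pf Let $x\in B(\nu)\cap\supp(\nu')$ and let $y\in B(\nu)$ satisfy $y-x\in K^{(3)}$. As $|\nu*\varphi(y)|\ge c$, we have $\nu'*\varphi(y)\ne0$, so some $y'\in\supp(\nu')$ has $y-y'\in V$. Both $y-x$ and $y'-x$ lie in $D$. Therefore $y-y'\in(D-D)\cap V$, and $y=y'\in\supp(\nu')$.

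Since $K$ generates $G$ and $B(\nu)+K=G$, any two points of $B(\nu)$ are joined by a finite chain in $B(\nu)$ with steps in $K^{(3)}$. Hence $B(\nu)\subset\supp(\nu')$.

Now let $z,z'\in\supp(\nu)\cup\supp(\nu')$ with $z-z'\in V$, and pick $x\in B(\nu)$ with $z-x\in K$. As $x$ lies in both supports, $z-x$ and $z'-x$ lie in $D$, so $z=z'$. The union of the two supports is thus $V$-discrete, and $(\nu-\nu')(\{z\})=(\nu-\nu')*\varphi(z)$ at each of its points. This gives the second inequality. The first is the last claim of Lemma \ref{atoms}, applied to $\nu-\nu'$. \qed

\medskip
We now use the fact that the weak closure of a countable set is norm separable. For the role of such separability in topological dynamics, see \cite{GM}.

\begin{lemma}\label{count} The closure of $B(\mu_S)-B(\mu)$ in $G$ is countable.
\end{lemma}
\Pf Let $\Xi\subset\X(\mu)$ be the vague closure of the countable set $\{T^{-x}\mu\mid x\in B(\mu)\}$. By Lemma \ref{atoms}, $0\in B(\nu)$ for all $\nu\in\Xi$. By Lemma \ref{hull}, the functions $\nu*\varphi$ with $\nu\in\Xi$ lie in the weak closure of a countable subset of $C_U(G)$. They therefore lie in its closed linear span, which is separable. So there is a sequence $(\nu_j)$ in $\Xi$ such that each $\nu\in\Xi$ has $\|(\nu-\nu_j)*\varphi\|_\infty<c$ for some $j$. For this $j$, Lemma \ref{lock} gives
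\begin{equation}\label{close}
\|\nu_S-(\nu_j)_S\|_{\sup}<c\,.
\end{equation}

Let $z=\lim_\alpha(y_\alpha-x_\alpha)$ with $y_\alpha\in B(\mu_S)$ and $x_\alpha\in B(\mu)$. After passing to a subnet, $T^{-x_\alpha}\mu$ converges to some $\nu\in\Xi$, and then $T^{-x_\alpha}\mu_S\to\nu_S$ by Lemma \ref{hull}. Since $y_\alpha-x_\alpha\in B(T^{-x_\alpha}\mu_S)$, Lemma \ref{atoms} gives $|\nu_S(\{z\})|\ge c$. By (\ref{close}),
$$z\in\bigcup_j\supp\big((\nu_j)_S\big)\,.$$
Each $(\nu_j)_S$ lies in $\X(\mu)$, so this union is countable. \qed

\begin{lemma}\label{finite} Let $F=-F\subset G$ be finite, and let $E\subset G$ have compact countable closure. If any two points of $E$ are joined by a finite chain in $E$ with steps in $F$, then $E$ is finite.
\end{lemma}
\Pf Suppose that $E$ is infinite. Let $Y$ be the set of sequences $(z_n)\in\overline E^{\,\N}$ such that
$$z_m-z_n\in F^{(m-n)}\setminus\{0\}\qquad\text{for all }m>n\,.$$
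By K\"onig's lemma, $E$ contains an infinite chain of distinct points with steps in $F$, so $Y\neq\emptyset$. The sets $F^{(k)}\setminus\{0\}$ are finite, so $Y$ is compact. It is also invariant under the shift. By Birkhoff's recurrence theorem it contains a recurrent point $(z_n)$.

Every neighbourhood of each $z_n$ then contains some $z_m$ with $m>n$, and $z_m\ne z_n$. Hence the closure of $\{z_n\mid n\in\N\}$ is a non-empty compact set without isolated points. By Baire's theorem it is uncountable, a contradiction. \qed

\begin{prop}\label{cover} There is a finite set $F$, in the group generated by $A\cup\Gamma$, such that $A\subset\Gamma+F$.
\end{prop}
\Pf For $g\in G$ let
$$E(g):=\{y-x\mid y\in B(\mu_S)\cap(g+K),\ x\in B(\mu)\cap(g+K)\}\,,$$
and let $E=\bigcup_gE(g)$. Lemma \ref{big} applies to both $\mu$ and $\mu_S$, so no $E(g)$ is empty. We have $E\subset K^{(2)}$, and $\overline E$ is countable by Lemma \ref{count}.

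Suppose $g-g'\in K$, and let $y-x\in E(g)$ and $y'-x'\in E(g')$ be written as in the definition. Then $y-y'$ and $x-x'$ lie in $\Delta\cap K^{(3)}\subset D$, so $(y-x)-(y'-x')\in D-D$. As $K$ generates $G$, any two points of $E$ are joined by a chain in $E$ with steps in $D-D$. By Lemma \ref{finite}, $E$ is finite.

Taking $g=x$ for each $x\in B(\mu)$ shows that $B(\mu)\subset\Gamma-E$. Since $B(\mu)+K=G$, we also have $A\subset B(\mu)+D$. So $F=D-E$ works. \qed

\medskip
It remains to build a cut and project scheme. For this we use the construction of Baake and Moody \cite{BM}, in the form given in \cite{S2}. Let
$$P_\epsilon:=\{t\in G\mid\|T^t\mu_S-\mu_S\|_{\sup}<\epsilon\}\,,$$
and fix $x_0\in B(\mu_S)$.

\begin{lemma}\label{periods} We have $x_0+P_c\subset\Gamma$ and $P_c\subset\Delta$. For every $\epsilon>0$ the set $P_\epsilon$ is relatively dense.
\end{lemma}
\Pf If $t\in P_c$, then $|\mu_S(\{x_0\})-\mu_S(\{x_0+t\})|<c$. So $x_0+t\in\Gamma$, and $t\in\Gamma-\Gamma\subset\Delta$.

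Let $0<\epsilon<c$ and $f=\mu_S*\varphi$. Choose an open neighbourhood $V'\subset V$ of $0$ with $\|T^vf-f\|_\infty<\epsilon/2$ for all $v\in V'$, and $\psi\in C_C(G)$ supported inside $V'$ with $\psi(0)=1$. The common $\epsilon/2$-almost periods $t$ of $f$ and $\mu_S*\psi$ form a relatively dense set. For such a $t$ we have $(T^t\mu_S)*\psi(x_0)\ne0$, so $x_0\in\supp(T^{t+v}\mu_S)$ for some $v\in V'$. As $\|T^{t+v}f-f\|_\infty<\epsilon$, Lemma \ref{lock} applied to $\mu_S$ and $T^{t+v}\mu_S$ gives $t+v\in P_\epsilon$. Since $v\in K$, the set $P_\epsilon$ is relatively dense. \qed

\begin{prop}\label{cps} There are a cut and project scheme $(G\times H,\widetilde L)$, a compact set $W\subset H$ and $h\in C_C(H)$ supported inside $W$, such that $A\subset\Lambda(W)$ and $\mu_S=\omega_h$.
\end{prop}
\Pf Let $L$ be the group generated by $A\cup\Gamma$, with the invariant pseudometric $d(s,t)=\|T^s\mu_S-T^t\mu_S\|_{\sup}$. Let $H$ be its Hausdorff completion and $x\mapsto x^*$ the canonical map. Put $r=c/2$, and let $O$ be the open ball of radius $r$ around $0$ in $H$. By Lemma \ref{periods}, $P_c$ is a locally finite subset of $L$, and for $0<\epsilon\le r$ there is a compact set $C_\epsilon$ with $P_\epsilon+C_\epsilon=G$.

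We have $P_r\subset P_\epsilon+(P_c\cap C_\epsilon)$, and $P_c\cap C_\epsilon$ is finite. So $P_r^*$ is totally bounded. It is dense in $O$, hence $\overline O$ is compact and $H$ is locally compact.

The group $\widetilde L=\{(x,x^*)\mid x\in L\}$ meets $V\times O$ only in $0$, so it is discrete. Any point of $G\times H$ can be moved by an element of $\widetilde L$ into $G\times O$, and then by some $(p,p^*)$ with $p\in P_r$ into $C_r\times(\overline O-\overline O)$. So $\widetilde L$ is a lattice.

Since $|\mu_S(\{s\})-\mu_S(\{t\})|\le d(s,t)$, there is a continuous function $h$ on $H$ with $h(x^*)=\mu_S(\{x\})$ for all $x\in L$. From $x_0+P_r\subset\Gamma$ and $\Gamma-\Gamma\subset\Delta$ we get
$$\Gamma\subset x_0+P_r+(\Delta\cap C_r)\,,$$
so $\Gamma^*$ is precompact. By Proposition \ref{cover}, so is $A^*$. Let $W$ be the closure of $A^*\cup\Gamma^*$. As $\Gamma^*$ is dense in the open set $\{h\ne0\}$, the function $h$ is supported inside $W$. \qed

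\medskip
We can now prove the main result.

\begin{theorem}\label{main} Let $G$ be compactly generated and let $A\subset G$ have FLC.
\begin{itemize}
\item[i)] If $\mu\in\WAP(A)$ and $\mu_S\ne0$, then $A$ is a Meyer set. More precisely, $A$ is relatively dense, and in some cut and project scheme $A\subset\Lambda(W)$ and $\mu_S=\omega_h$, with $W$ compact and $h$ continuous and supported inside $W$.
\item[ii)] $A^\sharp$ is the union of all model sets $\Lambda(U)$, in all cut and project schemes, such that $U$ is open and $\Lambda(U)\setminus A$ is negligible.
\item[iii)] $A$ is stable if and only if it contains all these model sets.
\item[iv)] $A\cup A^\sharp$ has FLC and is contained in $A+A-A$.
\end{itemize}
\end{theorem}
\Pf {\bf i):} This is Lemma \ref{big} together with Proposition \ref{cps}.

\noindent{\bf ii):} Let $\mu\in\WAP(A)$ and $x\in\supp(\mu_S)$. With the notation of i), put $a=|h(x^*)|>0$ and $U=\{|h|>a/2\}$. Then $U$ is open and precompact, and $x\in\Lambda(U)$. The measure $\mu_0=\mu-\omega_h$ is supported inside the uniformly discrete set $\Lambda(W)$. So, if $\psi\in C_C(G)$ has $\psi(0)=1$ and small enough support, then
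$$|\mu_0*\psi(y)|=|\mu_0(\{y\})|=|h(y^*)|>a/2\qquad\text{for all }y\in\Lambda(U)\setminus A\,.$$
Hence $\Lambda(U)\setminus A$ is negligible.

Conversely, let $x\in\Lambda(U)$ with $U$ open, and let $\phi\in WAP_0(G)$ equal $1$ on $\Lambda(U)\setminus A$. Choose $g\in C_C(H)$ supported inside $U$ with $g(x^*)=1$. Then $\mu=(1-\phi)\omega_g$ is supported inside $A$. By Lemmas \ref{ms} and \ref{prod}, it is weakly almost periodic with $\mu_S=\omega_g$. So $x\in A^\sharp$.

\noindent{\bf iii):} This follows from ii).

\noindent{\bf iv):} We may assume $A^\sharp\neq\emptyset$. Then $A\subset\Lambda(W)$ by i), and $A^\sharp\subset\Lambda(W)$ by Corollary \ref{stable}. So $A\cup A^\sharp$ has FLC.

Let $x\in\Lambda(U)$, where $U$ is open and $N=\Lambda(U)\setminus A$ is negligible. Choose a neighbourhood $O$ of $0$ in $H$ with $x^*+O+O\subset U$. By Lemmas \ref{ms} and \ref{neg} we can pick $s\in\Lambda(O)$ outside $N-x$, and then $t\in\Lambda(O)$ outside $(N-x)\cup(N-x-s)$. The points $x+s$, $x+t$ and $x+s+t$ all lie in $A$, so $x\in A+A-A$. \qed

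\begin{remark} By i), an FLC set which is not a Meyer set carries only null weakly almost periodic measures, and so it is stable. By iv), the support of $\mu_0$ has FLC whenever that of $\mu$ does.
\end{remark}

\section{Sharpness of the results}\label{EX}

The following three examples concern the three hypotheses of Theorem \ref{main} i). In the first two, $A\cup A^\sharp$ is not uniformly discrete, so by Corollary \ref{stable} the set $A$ lies in no model set.

\begin{example}[FLC] Let $s(n)=\frac1{k+3}$ for $2^k\le|n|+1<2^{k+1}$, $k\geq0$, and let $A=\{n+s(n)\mid n\in\Z\}$. This is a Delone set in $\R$. Splitting it by the parity of $k$ shows that it is even a union of two FLC sets. Since $(\delta_A-\delta_\Z)*\psi\in C_0(\R)\subset WAP_0(\R)$ for all $\psi\in C_C(\R)$, the comb $\delta_A$ is weakly almost periodic with $(\delta_A)_S=\delta_\Z$. The set $A\cup\Z$ is not uniformly discrete.
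\end{example}

\begin{example}[Compact generation] Let $G$ be any second countable group which admits a cut and project scheme and is neither discrete nor compactly generated. (A discrete group is itself a model set, so it must be excluded.) Take $\omega=\omega_g$ with $0\le g\in C_C(H)$, $g\neq0$, and let $\Gamma=\supp(\omega)$. Choose compactly generated open subgroups $G_1\subsetneq G_2\subsetneq\cdots$ with union $G$ and with $\Gamma+G_1=G$. Each $G_k$ has infinite index, so the positive definite function $1_{G_k}$ lies in $WAP_0(G)$.

Put $S_1=G_1$ and $S_k=G_k\setminus G_{k-1}$. The measures $\rho_k=1_{S_k}\omega$ are non-zero, and lie in $\WAP_0(G)$ by Lemma \ref{prod}. Pick $v_k\in G_1\setminus(\Gamma-\Gamma)$ with $v_k\to0$, and let
$$\mu=\sum_kT^{v_k}\rho_k\,,\qquad A=\bigcup_k\big((\Gamma\cap S_k)+v_k\big)\,.$$
We have $(\mu-\omega)*\psi=\sum_k\rho_k*(T^{v_k}\psi-\psi)$. The tail $k>n$ of this series is bounded by a constant times $\sup_{k>n}\|T^{v_k}\psi-\psi\|_\infty$, so the series converges uniformly. Hence $\mu$ is weakly almost periodic and $\mu_S=\omega$.

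Since $S_k-S_l\subset S_k$ for $k>l$, the set $(A-A)\cap G_n$ is contained in $\bigcup_{k,l\le n}(\Gamma-\Gamma+v_k-v_l)$. Every compact set lies in some $G_n$, so $A$ has FLC. But $A\cup\Gamma$ is not uniformly discrete.
\end{example}

\begin{example}[Weak almost periodicity] It is not enough that $\mu$ agrees with a non-zero strongly almost periodic measure uniformly in the mean. Let $\beta=\frac{\sqrt5-1}2$, so that $\beta^k-\beta^{k+1}=\beta^{k+2}$. Define words with real letters by
$$w_0=(1)\,,\quad w_1=(\beta)\,,\quad w_{k+2}=w_k\,0^{\ell_k}\,(-w_{k+1})\,,\quad \ell_k=(k+1)|w_{k+1}|\,,$$
where $|w|$ is the length of $w$. The letters of $w_k$ add up to $\beta^k$. The words $w_{2k}$ converge to an infinite word. Let $s(n)$ be the sum of its first $n$ letters, with $s(n)=0$ for $n\le0$.

For each $m$, induction on $k\geq m$ shows that $w_k$ consists of blocks $\pm w_m$, $\pm w_{m+1}$ separated by runs of at least $\ell_m$ zeros, and that along these runs the partial sums have modulus at most $\sum_{j=m}^{k-2}\beta^j$. Taking $m=0$ gives $|s|<3$. Letting $m\to\infty$ shows that the averages of $|s|$ over long intervals tend to $0$ uniformly.

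Thus $A=\{n+s(n)/10\mid n\in\Z\}$ is a Delone set with finitely many gap lengths, hence with FLC. For each $\psi\in C_C(\R)$, the averages (\ref{mean}) of $|(\delta_A-\delta_\Z)*\psi|$ tend to $0$ uniformly. However, $A-A$ contains $\Z$ and all the points $|w_{2k}|+\beta^{2k}/10$, so $A$ is not a Meyer set.
\end{example}

One might hope to replace negligibility in Theorem \ref{main} by a condition on densities or patch frequencies. The next result rules out any criterion that defines a Borel family of sets.

\begin{theorem}\label{borel} The stable subsets of the group $\Z$ do not form a Borel subset of $\{0,1\}^\Z$. This remains true among the sets of uniform density one.
\end{theorem}
\Pf Number the finite sequences of natural numbers by $1,2,\dots$, so that each sequence comes before its proper extensions. Write $i\prec i'$ if sequence $i'$ properly extends sequence $i$. A tree is a non-empty set $\tau$ of positive integers which is closed under taking $\prec$-predecessors. The trees which contain an infinite $\prec$-chain do not form a Borel set (\cite{Kec}, Theorem 27.1).

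A {\it code} is a chain $i_1\prec\dots\prec i_k$ together with an index $1\le j\le k$. Its {\it value} is
$$10^{i_1}+\dots+10^{i_k}+10^{i_j}+j\,.$$
We identify a code with the digit sequence which has $2$ in place $i_j$, has $1$ in the other places $i_l$, and has $0$ elsewhere. If $r$ is the highest place in which two codes differ, their indices $j$ differ by at most $r$. So their values differ by at least
\begin{equation}\label{sep}
10^r-2\sum_{1\le i<r}10^i-r\ \ge\ 10^r/2\,.
\end{equation}
Let $N_\tau$ be the set of values of the codes whose chain lies in $\tau$. By (\ref{sep}) an integer has at most one code, so $\tau\mapsto N_\tau$ is continuous. Also, an interval of length $10^r$ contains at most $3^r$ values, so $N_\tau$ has uniform density zero. It suffices to show that $\Z\setminus N_\tau$ is stable exactly when $\tau$ contains an infinite chain.

Suppose that $b_1\prec b_2\prec\cdots$ lies in $\tau$. Taking weak limits along a free ultrafilter, define operators on $WAP(\Z)$ by
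$$J_1f=\lim_nf(\cdot+10^{b_n})\,,\qquad J_2f=\lim_nf(\cdot+2\cdot10^{b_n})\,.$$
They are bounded, hence weakly continuous, and they commute with translations. Therefore they commute with each other. If $f\in WAP(\Z)$ vanishes on $N_\tau$, then for $1\le j\le k$ we get
\begin{align*}
(J_1^{k-1}J_2f)(j)&=(J_1^{j-1}J_2J_1^{k-j}f)(j)\\
&=\lim_{n_1}\cdots\lim_{n_k}f\big(10^{b_{n_1}}+\dots+10^{b_{n_k}}+10^{b_{n_j}}+j\big)=0\,.
\end{align*}
The function $J_1^{k-1}J_2f$ is a pointwise limit of translates of $f$. So for each $k$ we have $|f|<1/k$ on some $k$ consecutive integers, and (\ref{mean}) gives $M(|f|)=0$. Thus $(\Z\setminus N_\tau)^\sharp=\emptyset$, and $\Z\setminus N_\tau$ is stable.

Now suppose that $\tau$ has no infinite chain. We claim that there are no injective sequences of integers $(x_m)$, $(y_n)$ such that, for each $m$, we have $x_m+y_n\in N_\tau$ for all large $n$. (This is the translation-finiteness of Ruppert \cite{Rup}.) Otherwise, let $u_{m,n}$ be the code of $x_m+y_n$. After passing to a subsequence in $n$, each $u_{m,n}$ converges digitwise to some $u_m$. For $m\ne m'$ the codes $u_{m,n}$ and $u_{m',n}$ differ, and by (\ref{sep}) they do so only in places bounded independently of $n$. So the $u_m$ are distinct, and the set $I\subset\tau$ of places in which some $u_m$ is non-zero is infinite. The highest non-zero place $t_n$ of $u_{1,n}$ tends to infinity. For fixed $m$ and large $n$, it is also the highest non-zero place of $u_{m,n}$. Any two elements of $I$ therefore precede a common $t_n$, and so are comparable. Then $I$ is an infinite chain, and this contradiction proves the claim.

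By Grothendieck's criterion \cite{Gro}, a bounded function $f$ on $\Z$ is weakly almost periodic if $\lim_m\lim_nf(x_m+y_n)=\lim_n\lim_mf(x_m+y_n)$ whenever both sides exist. This is automatic if one of the sequences has a constant subsequence, so only injective sequences matter. For $f=1_{N_\tau}$ both sides are then $0$, by the claim. Hence $1_{N_\tau}\in WAP_0(\Z)$ and $(\delta_{\Z\setminus N_\tau})_S=\delta_\Z$. As $N_\tau\ne\emptyset$, the set $\Z\setminus N_\tau$ is not stable. \qed

\section{On Bragg peaks and weakly almost periodic Delone sets}\label{APPL}

Theorem \ref{main} allows the Meyer hypothesis in the results of \cite{S3} to be replaced by FLC and the existence of one Bragg peak.

\begin{theorem} Let $G$ be second countable and compactly generated. Let $\gamma$ be a translation bounded Fourier transformable measure whose support has FLC, and assume that $\widehat\gamma$ has at least one atom. Then:
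\begin{itemize}
\item[i)] $\supp(\gamma)$ is a Meyer set, contained in some $\Lambda(W)$ with $W$ compact.
\item[ii)] Each of $\widehat\gamma_{pp}$, $\widehat\gamma_{ac}$, $\widehat\gamma_{sc}$ is the Fourier transform of a measure supported inside $\Lambda(W)$.
\item[iii)] Each of these three measures is zero or has relatively dense support.
\end{itemize}
\end{theorem}
\Pf By (\cite{MoSt}, Theorems 4.10.4 and 4.10.12), $\gamma$ is weakly almost periodic and $\widehat{\gamma_S}=\widehat\gamma_{pp}\ne0$. So i) follows from Theorem \ref{main}. Statements ii) and iii) are proved in \cite{S3} for every Fourier transformable measure supported inside a model set with compact window. \qed

\medskip
Favorov \cite{FAV} and Kellendonk and Lenz \cite{KL} showed that a Delone set with FLC and a strongly almost periodic Dirac comb is a finite union of cosets of a lattice. Combined with \cite{LS}, this identifies $(\delta_A)_S$ when $\delta_A$ is only weakly almost periodic. Our results describe the set $A$ itself.

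\begin{cor} Let $G$ be compactly generated, and let $A$ be a Delone set with FLC such that $\delta_A\in\WAP(G)$. Then there are a lattice $P\subset G$ and finite sets $F_1,F_2$ such that $A\subset P+F_2$ and the symmetric difference of $A$ and $P+F_1$ is negligible.
\end{cor}
\Pf Let $\mu=\delta_A$. If $\mu_S$ were zero, $A$ would be negligible, contrary to Lemma \ref{neg}. So Section \ref{FLC} applies. By Lemmas \ref{hull} and \ref{atoms}, $\mu_S=\delta_\Gamma$. Hence for small $\epsilon$ the set $P_\epsilon$ is the group $P$ of periods of $\Gamma$, and it is a lattice by Lemma \ref{periods}. Thus $\Gamma=P+F_1$ with $F_1$ finite, and Proposition \ref{cover} gives $F_2$. Finally, $A\cup\Gamma$ is uniformly discrete, so for a suitable $\psi\in C_C(G)$ we have $|\mu_0*\psi|=1$ on the symmetric difference of $A$ and $\Gamma$. \qed

\end{document}
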